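\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Cycle count via conditional means]{Moderate Deviations in Cycle Count via Conditional Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Neeman, Radin and Sadun on the probability that the density of an odd $k$-cycle in a dense $\calG(n,m)$ graph falls short by $t^k$. The proof covers their whole range, $n^{-3/4}\ll t^3\ll1$ for triangles and $n^{-1}\ll t^k\ll1$ for $k\ge5$. At edge density at least $\frac12$ it gives the sharp exponent and the two most negative eigenvalues of the conditioned graph. We condition on the deficit, and then center each edge at its conditional mean given the earlier edges. The chain rule for relative entropy controls the means with the sharp constant, and a count of short cycles controls what is left. Their results on smaller densities and on conditional structure follow from the same decomposition.
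\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the moderate deviation theorem of Neeman, Radin and Sadun~\cite{NRS} for odd cycles in $\calG(n,m)$, the uniformly random graph with $n$ vertices and $m$ edges. In the case of triangles it reads as follows (the general case is Theorem~\ref{thm:main}). Fix $\frac12\le p<1$, let $m=p\binom n2+O(1)$, and suppose that $n^{-3/4}\ll t^3\ll1$. Then the triangle density $\tau_3$ satisfies
\begin{equation}
  \ln\Pr\bigl(\tau_3\le p^3-t^3\bigr)
  =-(1+o(1))\,\frac{\ln\frac p{1-p}}{2(2p-1)}\,t^2n^2,
\end{equation}
and a graph conditioned on this event has exactly one negative eigenvalue of order $tn$.

The original proof, which is the only one we know of, divides the spectrum of the centered adjacency matrix in two. The extreme eigenvalues are handled by large deviation bounds, obtained from nets of low-rank matrices. The bulk is handled by applying the concentration inequality of Guionnet and Zeitouni~\cite{GZ} to truncated powers. An expansion of the trace, which keeps track of the degrees, connects these estimates to cycle counts, and hypergeometric estimates give the lower bound.

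We instead work with the conditioned graph from the start. Revealing its edges one at a time splits the adjacency matrix as
\[
  A=pJ+S+M,
\]
where $J$ is the all-ones matrix, $pJ+S$ holds the conditional means, and the off-diagonal entries of $M$ are martingale differences. The upper bound then takes three steps.
\begin{enumerate}
\item By the chain rule for relative entropy, the log-probability of the event bounds $\E\|S\|_F^2$, with the sharp constant.
\item However rare the event is, $\tr M^j$ is of order at most $n^{j-1}$ for each $j\ge3$. We need this only for $j=4$ and $j=k$.
\item By the Hoffman--Wielandt inequality, a deficit of $t^k$ in the $k$-cycle density forces $\|S\|_F\ge(1-o(1))tn$.
\end{enumerate}
The statements about eigenvalues and structure come from the case of near-equality in these steps, and the lower bound is a change of measure. No net is used, and the only tail bounds are those of Markov and Chebyshev.

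\section{Context and references}

Graphs have vertex set $\{1,\dots,n\}$, and $e(G)$ is the number of edges of $G$. For $j\ge3$, a \emph{labelled $j$-cycle} $C$ is a sequence of $j$ distinct vertices; its edges are the $j$ cyclically consecutive pairs. The \emph{$k$-cycle density} $\tau_k(G)$ is the fraction of labelled $k$-cycles whose edges all lie in $G$. Only $O(n^{j-1})$ sequences of $j$ vertices contain a repeat, so every symmetric matrix $X$ with entries in $[-1,1]$ satisfies
\begin{equation}\label{eq:trace}
  \tr X^j=\sum_C X_C+O(n^{j-1}),\qquad X_C:=\prod_{e\in C}X_e,
\end{equation}
where $C$ runs over labelled $j$-cycles. In particular $\tau_k(G)=n^{-k}\tr A^k+O(1/n)$ if $A$ is the adjacency matrix of $G$. We also note that only $O(n^{2j-2})$ pairs of labelled $j$-cycles have an edge in common.

We write $\Pr$ for the law of $\calG(n,m)$, and $\Pp$ for the law of $\calG(n,p)$, in which the edges are independent. The notation $f\ll g$ means $f=o(g)$. A random quantity is $o_P(g)$ if its ratio to $g$ tends to zero in probability, and $O_P(g)$ if that ratio is tight. Implied constants may depend on $p$, $k$ and other fixed parameters. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_\op$, and $\|\cdot\|_q$ is the $\ell^q$ norm of a vector.

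\subsection{Related work on random graphs}

Goldschmidt, Griffiths and Scott~\cite{GGS} found the rate for deficits between $n^{-3/2}$ and $n^{-1}$. Alvarado, Dias do Couto and Griffiths~\cite{ADG} proved that for triangles the exponent has order $n^3t^6$ when $n^{-1}\ll t^3\ll n^{-3/4}$, as conjectured in~\cite{NRS}. Thus the threshold $n^{-3/4}$ cannot be lowered. Deficits of constant order are described by graphons~\cite{CV,RS,NRStypical}. For recent work on lower tails in sparse graphs, see~\cite{HL,KP}.

Several ideas below are borrowed. Playing a quadratic entropy bound against the inequality $\|\cdot\|_k\le\|\cdot\|_2$ for eigenvalues goes back to Radin and Sadun~\cite{RS}, and it is central to~\cite{NRS}. The two-block graph in our lower bound is essentially the one in~\cite{NRS}. Splitting a tilted process into a drift, paid for by the chain rule, and a martingale is the basic device of the weak convergence method of Dupuis and Ellis~\cite{DE}; see~\cite{DJ} for moderate deviations. Marton's proof of concentration~\cite{Marton} uses the chain rule in a similar way. For subgraph counts, the closest methods we know are the entropy argument of Kozma and Samotij~\cite{KS} and the stochastic control and transport arguments of Eldan~\cite{Eldan} and Augeri~\cite{Augeri}. What we add is the observation that the plain edge-by-edge splitting, read as a matrix decomposition, is accurate enough for the whole range of~\cite{NRS}.

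\subsection{Related work on random matrices}

The paper~\cite{NRS} also proves large deviation principles for extreme eigenvalues and singular values of subgaussian matrices. We neither use nor reprove them. We need only two classical facts about real symmetric $n\times n$ matrices $X$ and $Y$.
\begin{itemize}
\item (Weyl; see~\cite[Chapter III]{Bhatia}.) If $X-Y$ is positive semidefinite, then $\lambda_i(X)\ge\lambda_i(Y)$ for every $i$.
\item (Hoffman and Wielandt~\cite{HW}.) $\sum_i(\lambda_i(X)-\lambda_i(Y))^2\le\|X-Y\|_F^2$.
\end{itemize}

\section{Cycle counts}

Fix an odd integer $k\ge3$ and $p\in(0,1)$, and let $m=p\binom n2+O(1)$. Throughout, $t=t(n)>0$ satisfies $n^{-c_*}\ll t^k\ll1$, where $c_*=\frac34$ for $k=3$ and $c_*=1$ for $k\ge5$. Equivalently,
\begin{equation}\label{eq:range}
  t\to0,\qquad nt^4\to\infty,\qquad nt^k\to\infty.
\end{equation}
Let $\calE$ be the set of graphs with $m$ edges and $\tau_k\le p^k-t^k$, and put
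\[
  L=\frac{\ln\frac p{1-p}}{2p-1}\qquad\bigl(L=2\text{ if }p=\tfrac12\bigr).
\]
The following are Theorems 1--3 of~\cite{NRS}. The first is the main one.

\begin{theorem}\label{thm:main}
Let $\frac12\le p<1$. Then
\[
  \Pr(\calE)=\exp\Bigl(-\frac L2t^2n^2+o(t^2n^2)\Bigr).
\]
Conditionally on $\calE$, the adjacency matrix satisfies
\[
  \lambda_n(A)=-(1+o_P(1))\,tn\qquad\text{and}\qquad\lambda_{n-1}(A)\ge-o_P(tn).
\]
\end{theorem}

Below density $\frac12$ the two bounds on the exponent differ by a constant factor.

\begin{theorem}\label{thm:small}
Let $0<p\le\frac12$. Then
\[
  \frac L2-o(1)\le\frac{-\ln\Pr(\calE)}{t^2n^2}\le\frac1{4p(1-p)}+o(1),
\]
and there is $c=c(p,k)>0$ such that $\Pr(\lambda_n(A)\le-ctn\mid\calE)\to1$.
\end{theorem}

Above density $\frac12$ the deficit is caused by one sparse set of vertices. Let $\1_V$ be the indicator vector of $V$, so that $E(V_1,V_2)=\1_{V_1}^TA\1_{V_2}$ counts the edges from $V_1$ to $V_2$.

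\begin{theorem}\label{thm:structure}
Let $\frac12<p<1$. Conditionally on $\calE$, there is a set $U$ of $(1+o_P(1))tn/(2p-1)$ vertices such that, uniformly in $V_1$ and $V_2$,
\[
  E(V_1,V_2)=p|V_1||V_2|-(2p-1)|V_1\cap U||V_2\cap U|+o_P(tn)\,|V_1\cup V_2|.
\]
\end{theorem}

\begin{remark}
Our normalization of $\tau_k$, and our range of $t$ in all three theorems, are the ones used in the proofs in~\cite{NRS}. We omit $p=\frac12$ from Theorem~\ref{thm:structure} because the size of $U$ is then undefined. Theorem~\ref{thm:small} is stated in~\cite{NRS} with the weaker constant $\frac1{2p(1-p)}$.
\end{remark}

\subsection{Centering the matrix}\label{sec:centering}

Let $\calF$ be a non-empty subset of $\calE$; we will take $\calF=\calE$ except in Section~\ref{sec:small}. Let $A$ be the adjacency matrix of a uniformly random graph in $\calF$. The symbols $\E$, $o_P$ and $O_P$ refer to this distribution.

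Order the pairs of vertices arbitrarily, and for each pair $e$ set
\[
  Q_e=\E[A_e\mid A_f,\ f<e],\qquad S_e=Q_e-p,\qquad M_e=A_e-Q_e.
\]
We regard $S$ and $M$ as symmetric matrices with $S_{ii}=0$ and $M_{ii}=-p$, so that
\begin{equation}\label{eq:split}
  A=pJ+S+M.
\end{equation}
Write $D(q,p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}$, with $0\ln0=0$. The first lemma is the chain rule for relative entropy.

\begin{lemma}\label{lem:chain}
$\sum_e\E D(Q_e,p)=-\ln\Pr(\calF)+O(\ln n)$.
\end{lemma}

\begin{proof}
All graphs in $\calF$ have the same probability under $\Pp$. So for each $G\in\calF$,
\[
  \frac1{\Pp(\calF)}=\frac{1/|\calF|}{\Pp(G)}
  =\prod_e\Bigl(\frac{Q_e}p\Bigr)^{A_e}\Bigl(\frac{1-Q_e}{1-p}\Bigr)^{1-A_e}.
\]
Take logarithms and then expectations. Given the earlier pairs, $Q_e$ is constant and $A_e$ has mean $Q_e$, so the factor indexed by $e$ contributes $\E D(Q_e,p)$. Finally $\Pp(\calF)=\Pr(\calF)\,\Pp(e(G)=m)$, and $\Pp(e(G)=m)$ has order $1/n$ by Stirling's formula.
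\end{proof}

\begin{lemma}\label{lem:noise}
For each fixed $j\ge3$, $\tr M^j=O_P(n^{j-1})$.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be edge-disjoint labelled $j$-cycles, and let $e$ be the last of their $2j$ edges. The pairs before $e$ determine every factor of $M_CM_{C'}$ except $M_e$, and given those pairs $M_e$ has mean zero. Hence $\E M_CM_{C'}=0$. The other $O(n^{2j-2})$ pairs of cycles contribute at most $1$ each to $\E(\sum_CM_C)^2$. Now apply Chebyshev's inequality and~\eqref{eq:trace}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We show that the deficit forces $S$ to be large, and that a large $S$ is expensive.

\subsection{The entropy cost}

The bound $D(q,p)\ge L(q-p)^2$ is due to Ordentlich and Weinberger~\cite{OW}. It is dual to an inequality of Kearns and Saul~\cite{KSaul}, and it also appears in~\cite{NRS}. We prove it using the familiar expansion of the entropy about $\frac12$. The second term below is needed only for Theorem~\ref{thm:structure}.

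\begin{lemma}\label{lem:pinsker}
For all $q\in[0,1]$,
\[
  D(q,p)\ge L(q-p)^2+\tfrac43(q-p)^2(q+p-1)^2,
\]
with equality at $q=1-p$.
\end{lemma}

\begin{proof}
Put $u=2q-1$ and $a=2p-1$. Then
\[
  q\ln q+(1-q)\ln(1-q)+\ln2=g(u^2),\qquad g(v):=\sum_{j\ge1}\frac{v^j}{2j(2j-1)}.
\]
Differentiating at $q=p$ gives $L=4g'(a^2)$, a formula that also holds for $a=0$. Since $D(q,p)$ is the gap between this function of $q$ and its tangent line at $p$, we have $D(q,p)=g(u^2)-g(a^2)-2ag'(a^2)(u-a)$. Subtracting $L(q-p)^2=g'(a^2)(u-a)^2$ leaves
\[
  g(u^2)-g(a^2)-g'(a^2)(u^2-a^2).
\]
This vanishes at $u=-a$. As $g''\ge\frac16$, it is always at least $\frac1{12}(u^2-a^2)^2=\frac43(q-p)^2(q+p-1)^2$.
\end{proof}

Each pair appears twice in $\|S\|_F^2$, so Lemmas~\ref{lem:chain} and~\ref{lem:pinsker} give
\begin{equation}\label{eq:cost}
  \frac L2\,\E\|S\|_F^2\le-\ln\Pr(\calF)+O(\ln n).
\end{equation}

\subsection{Comparing the spectra}

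Define vectors $x,y\in\mathbb R^n$ by
\[
  x_i=\frac{\max\{0,\lambda_i(M)-\lambda_i(A)\}}{tn},\qquad y_i=\frac{\lambda_i(M)}{tn}.
\]
Lemma~\ref{lem:noise}, with $j=4$ and $j=k$, gives
\begin{equation}\label{eq:y}
  \|y\|_4^4=O_P\Bigl(\frac1{nt^4}\Bigr)=o_P(1),\qquad
  \sum_iy_i^k=O_P\Bigl(\frac1{nt^k}\Bigr)=o_P(1).
\end{equation}
This is where the two lower bounds on $t$ in~\eqref{eq:range} come from.

\begin{proposition}\label{prop:spectrum}
We have $\|x\|_2\le\|S\|_F/(tn)$, and
\begin{equation}\label{eq:key}
  \|x\|_k^k+\bigl(\|x\|_2+\|y\|_4\bigr)^k-\|x\|_2^k\ge1-o_P(1).
\end{equation}
\end{proposition}

\begin{proof}
Since $J$ is positive semidefinite, $\lambda_i(M)\le\lambda_i(pJ+M)$, and so $tnx_i\le|\lambda_i(pJ+M)-\lambda_i(A)|$. The first claim now follows from~\eqref{eq:split} and the Hoffman--Wielandt inequality.

Testing $A$ on the all-ones vector gives $\lambda_1(A)\ge2m/n=pn+O(1)$. On the other hand, every graph in $\calE$ has $\tr A^k\le(p^k-t^k)n^k+O(n^{k-1})$. Because $k$ is odd and $-\lambda_i(A)\le tn(x_i-y_i)$,
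\[
  \sum_{i\ge2}(x_i-y_i)^k\ge\frac{\lambda_1(A)^k-\tr A^k}{(tn)^k}\ge1-O\Bigl(\frac1{nt^k}\Bigr)=1-o(1).
\]
Expand the left side by the binomial theorem. The terms $x_i^k$ sum to at most $\|x\|_k^k$. By~\eqref{eq:y}, the terms $-y_i^k$ sum to $y_1^k-\sum_iy_i^k\le\|y\|_4^k+o_P(1)$. For $1\le j\le k-1$ we have
\[
  \sum_ix_i^j|y_i|^{k-j}\le\|x\|_2^j\,\|y\|_4^{k-j}.
\]
Indeed, for $j=1$ this follows from the Cauchy--Schwarz inequality, since $2(k-1)\ge4$, and for $j\ge2$ it follows from $\|x\|_j\le\|x\|_2$ and $\|y\|_\infty\le\|y\|_4$. Adding these bounds with their binomial coefficients gives~\eqref{eq:key}.
\end{proof}

As $\|x\|_k\le\|x\|_2$, the left side of~\eqref{eq:key} is at most $(\|x\|_2+\|y\|_4)^k$. Therefore
\begin{equation}\label{eq:S-large}
  \frac{\|S\|_F}{tn}\ge\|x\|_2\ge1-o_P(1),
\end{equation}
and in particular $\E\|S\|_F^2\ge(1-o(1))t^2n^2$. We insert this in~\eqref{eq:cost} with $\calF=\calE$, noting that $\ln n\ll t^2n^2$ and that there is nothing to prove if $\calE$ is empty.

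\begin{corollary}\label{cor:upper}
For every $p\in(0,1)$, $\ln\Pr(\calE)\le-(\frac L2-o(1))t^2n^2$.
\end{corollary}

\section{Lower bound}

We lower the edge density by $s$ on about $tn/s$ vertices, and compensate elsewhere so that the degrees stay nearly constant. Monotonicity will spare us from fixing the number of edges exactly.

\begin{proposition}\label{prop:lower}
For every $p\in(0,1)$ and every fixed $s\in(0,p)$,
\[
  \limsup_{n\to\infty}\frac{-\ln\Pr(\calE)}{t^2n^2}\le\frac{D(p-s,p)}{2s^2}.
\]
\end{proposition}

\begin{proof}
Let $\calE_+$ be the set of graphs with \emph{at least} $m$ edges and $\tau_k\le p^k-t^k$. Deleting random edges from $\calG(n,m')$ turns it into $\calG(n,m)$ whenever $m'\ge m$, and cannot increase $\tau_k$. Conditioning on $e(G)$ therefore shows that $\Pr(\calE)\ge\Pp(\calE_+)$.

Fix $r>1$, let $\ell=\lceil rtn/s\rceil$, and let $w_i=1-\ell/n$ for $i\le\ell$ and $w_i=-\ell/n$ for $i>\ell$. Then $\sum_iw_i=0$ and $s\|w\|_2^2=(r+o(1))tn$. Choose $\eta$ with $n^{-1}\ll\eta\ll t^k$, and set
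\[
  W=(p+\eta)J-sww^T.
\]
The entry $W_{ij}$ equals $p-s+o(1)$, $p+O(t)$ or $p+O(t^2)$ according as two, one or none of $i,j$ are at most $\ell$. So for large $n$ all entries lie in $(0,1)$. Let $\nu$ be the law of the graph that contains each pair $e$ independently with probability $W_e$.

The non-zero eigenvalues of $W$ are $(p+\eta)n$ and $-s\|w\|_2^2$, and its entries sum to $(p+\eta)n^2$. By~\eqref{eq:trace},
\[
  \E_\nu\tau_k=p^k-(r^k+o(1))t^k,\qquad \E_\nu e(G)=m+\tfrac12\eta n^2+O(n).
\]
Edge-disjoint cycles appear independently, so $\tau_k$ has standard deviation $O(1/n)=o(t^k)$. The standard deviation of $e(G)$ is $O(n)=o(\eta n^2)$. By Chebyshev's inequality, $\nu(\calE_+)\to1$.

Since $D(q,p)=O((q-p)^2)$, the relative entropy of $\nu$ with respect to $\Pp$ is
\begin{align*}
  H=\sum_eD(W_e,p)&=\binom\ell2\bigl(D(p-s,p)+o(1)\bigr)+O(\ell nt^2+n^2t^4)\\
  &=(r^2+o(1))\,\frac{D(p-s,p)}{2s^2}\,t^2n^2.
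\end{align*}
Jensen's inequality, applied on $\calE_+$ and on its complement, gives the standard bound
\[
  H\ge D\bigl(\nu(\calE_+),\Pp(\calE_+)\bigr)\ge-\nu(\calE_+)\ln\Pp(\calE_+)-\ln2.
\]
Hence $-\ln\Pr(\calE)\le(1+o(1))H$, and it remains to let $r\downarrow1$.
\end{proof}

If $p>\frac12$, take $s=2p-1$; then $D(p-s,p)/(2s^2)=L/2$ by the equality case of Lemma~\ref{lem:pinsker}. If $p\le\frac12$, let $s\downarrow0$; then $D(p-s,p)/(2s^2)\to\frac1{4p(1-p)}$, which equals $L/2$ at $p=\frac12$. Together with Corollary~\ref{cor:upper}, this proves the probability estimates in Theorems~\ref{thm:main} and~\ref{thm:small}.

\section{Back to the conditioned graph}

We return to the setting of Section~\ref{sec:centering}, and suppose that $-\ln\Pr(\calF)=O(t^2n^2)$, as we now know to be true for $\calF=\calE$. Then $\|x\|_2=O_P(1)$ by~\eqref{eq:cost} and Proposition~\ref{prop:spectrum}, so~\eqref{eq:y} and~\eqref{eq:key} give
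\begin{equation}\label{eq:sup}
  \|x\|_\infty^{k-2}\|x\|_2^2\ge\|x\|_k^k\ge1-o_P(1).
\end{equation}
Also, by its definition, $x$ approximates the negative part of the spectrum of $A$:
\begin{equation}\label{eq:negative}
  \max_i\Bigl|x_i-\frac{\max\{0,-\lambda_i(A)\}}{tn}\Bigr|\le\|y\|_\infty=o_P(1).
\end{equation}

\subsection{The two extreme eigenvalues}\label{sec:extreme}

Let $p\ge\frac12$ and $\calF=\calE$, and put $Z=\|S\|_F^2/(tn)^2$. The probability estimate and~\eqref{eq:cost} give $\E Z\le1+o(1)$, while~\eqref{eq:S-large} gives $\E\max\{0,1-Z\}\to0$. Thus
\[
  \E|Z-1|=\E(Z-1)+2\,\E\max\{0,1-Z\}\to0,
\]
and by~\eqref{eq:S-large} also $\|x\|_2=1+o_P(1)$. Now~\eqref{eq:sup} shows that the largest coordinate of $x$ is $1+o_P(1)$, which leaves only $o_P(1)$ for the second largest. By~\eqref{eq:negative}, $\lambda_n(A)=-(1+o_P(1))tn$ and $\lambda_{n-1}(A)\ge-o_P(tn)$. This finishes the proof of Theorem~\ref{thm:main}.\qed

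\subsection{Theorem~\ref{thm:small}}\label{sec:small}

Let $K=\frac1{2Lp(1-p)}$, choose $c>0$ with $c^{k-2}K<1$, and let $\calF$ consist of the graphs in $\calE$ with $\lambda_n(A)>-ctn$. Suppose that $\Pr(\calF\mid\calE)$ is bounded away from zero along a subsequence. Along it, $-\ln\Pr(\calF)\le(\frac1{4p(1-p)}+o(1))t^2n^2$, so $\E\|x\|_2^2\le K+o(1)$ by~\eqref{eq:cost} and Proposition~\ref{prop:spectrum}. But~\eqref{eq:negative} gives $\|x\|_\infty\le c+o_P(1)$, and then~\eqref{eq:sup} gives $c^{k-2}\E\|x\|_2^2\ge1-o(1)$. This contradicts the choice of $c$.\qed

\section{The conditional structure}

For Theorem~\ref{thm:structure} we show that $S$ is close both to a matrix of rank one and to a matrix with two values. The next lemma combines these two properties.

\begin{lemma}\label{lem:round}
Let $v$ be a non-zero vector and $B$ a matrix with entries in $\{0,1\}$. If $\|vv^T-B\|_F\le\epsilon\|v\|_2^2$ and $\epsilon$ is sufficiently small, then some set $U$ satisfies $\|vv^T-\1_U\1_U^T\|_F=O(\epsilon)\|v\|_2^2$.
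\end{lemma}

\begin{proof}
The rows $B_i$ of $B$ satisfy $\sum_i\|v_iv-B_i\|_2^2\le\epsilon^2\|v\|_2^2\sum_iv_i^2$. So there is an $i$ with $v_i\ne0$ and $\|v_iv-B_i\|_2\le\epsilon|v_i|\|v\|_2$. Writing $B_i=\1_U$ and $b=1/v_i$, we get $\|v-b\1_U\|_2\le\epsilon\|v\|_2$. It follows that
\[
  \|vv^T-b^2\1_U\1_U^T\|_F=O(\epsilon)\|v\|_2^2,\qquad b^2|U|=(1+O(\epsilon))\|v\|_2^2.
\]
Looking only at the entries in $U\times U$, we find
\[
  |U|\min\{b^2,|b^2-1|\}\le\|b^2\1_U\1_U^T-B\|_F=O(\epsilon)\,b^2|U|.
\]
For small $\epsilon$ this forces $b^2=1+O(\epsilon)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\calF=\calE$ and $s=2p-1$. Keeping both terms of Lemma~\ref{lem:pinsker} in Lemma~\ref{lem:chain} gives
\[
  \frac L2\,\E\|S\|_F^2+\frac43\sum_e\E\bigl[S_e^2(S_e+s)^2\bigr]\le\Bigl(\frac L2+o(1)\Bigr)t^2n^2.
\]
By~\eqref{eq:S-large}, the sum is $o(t^2n^2)$. Round each entry of $S$ to the nearer of $0$ and $-s$, and call the resulting matrix $-sB$. Since $|S_e(S_e+s)|\ge\frac s2|S_e+sB_e|$, we have $\|S+sB\|_F=o_P(tn)$.

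Next, $\|M\|_\op=o_P(tn)$ by~\eqref{eq:y}. So~\eqref{eq:split} and Theorem~\ref{thm:main} give
\[
  \lambda_n(S)\le\lambda_n(A)+\|M\|_\op=-(1+o_P(1))tn.
\]
We saw in Section~\ref{sec:extreme} that $\|S\|_F=(1+o_P(1))tn$. Hence, if $-svv^T$ is the term belonging to $\lambda_n(S)$ in the spectral decomposition of $S$, then $s\|v\|_2^2=(1+o_P(1))tn$ and $\|S+svv^T\|_F=o_P(tn)$.

Lemma~\ref{lem:round} now provides a set $U$ with $\|S+s\1_U\1_U^T\|_F=o_P(tn)$. In particular $s|U|=\|s\1_U\1_U^T\|_F=(1+o_P(1))tn$, and by~\eqref{eq:split},
\[
  \|A-pJ+s\1_U\1_U^T\|_\op=o_P(tn).
\]
Multiply this matrix by $\1_{V_1}^T$ on the left and $\1_{V_2}$ on the right, and use $\sqrt{|V_1||V_2|}\le|V_1\cup V_2|$.
\end{proof}

\end{document}
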